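\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thma}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\dd}{\partial}

\begin{document}

\title[The number of generators of $C(X)$]
{Polynomially convex embeddings of polyhedra\\ and\\
the number of generators of $C(X)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the least number of generators of the complex Banach algebra
$C(X)$ for every compact polyhedron $X$ of dimension $n\ge3$. It equals $n$
if $H^n(X;\Z)=0$ and $n+1$ otherwise. The main point is to embed $X$ itself,
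and not merely a space of the same homotopy type, as a polynomially convex
subset of $\C^n$. The top cells of the embedding are swept out by infinite
isotopies of loose Legendrian spheres. We also observe that the same formula
in dimension two would contradict Whitehead's asphericity conjecture.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

For a compact space $X$, let $\gamma(X)$ be the least $k$ for which there are
$f_1,\dots,f_k\in C(X)$ such that the complex polynomials in $f_1,\dots,f_k$
are dense in $C(X)$. Complex conjugation is not allowed. Browder \cite{Br}
found that the complex cohomology of $X$ vanishes in degrees $\ge\gamma(X)$.
The same is true of the integral cohomology, see \cite{Fo}. In the opposite
direction, Vodovoz and Zaidenberg \cite{VZ} showed in 1971 that $n+1$
generators suffice for a compact polyhedron of dimension $n$. For such a
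polyhedron these results leave two possible values, $n$ and $n+1$. To our
knowledge, the problem of deciding between them has remained open. We solve
it in all dimensions except two.

\begin{thma}[Main theorem]\label{main}
Let $X$ be a compact polyhedron of dimension $n\ge3$. Then
\[
\gamma(X)=\begin{cases} n&\text{if } H^n(X;\Z)=0,\\
n+1&\text{if } H^n(X;\Z)\ne0.\end{cases}
\]
\end{thma}

For $n=1$ the formula follows from Lavrentiev's theorem, since a forest embeds
in the plane. The new part of Theorem \ref{main} is the following embedding
result.

\begin{thma}\label{emb}
Let $X$ be a finite simplicial complex of dimension $n\ge3$ with
$H^n(X;\Z)=0$. Then there is a topological embedding $F:X\to\C^n$ such that
$F(X)$ is polynomially convex and every continuous function on $F(X)$ is a
uniform limit of holomorphic polynomials.
\end{thma}

Thus for $n\ge3$ an $n$-dimensional compact polyhedron is homeomorphic to a
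polynomially convex subset of $\C^n$ exactly when $H^n(X;\Z)=0$. This covers
all contractible polyhedra, collapsible or not. For another example, let $M_p$
be a circle with a disc attached by a map of degree $p$. Then
$\gamma(M_2)=\gamma(M_3)=3$, whereas $\gamma(M_2\times M_3)=4$, because
$\Z_2\otimes\Z_3=0$.

We do not settle the case $n=2$, and there the answer should be different.
Whitehead's conjecture states that connected subcomplexes of aspherical
$2$-complexes are aspherical. It implies that a connected polyhedron with
$\gamma(X)\le2$ is aspherical, see Lemma \ref{lower}. A two-dimensional spine
of the punctured Poincar\'e sphere is acyclic but not aspherical. So the
formula of Theorem \ref{main} for $n=2$ would refute the conjecture.

\subsection{Scheme of the proof}
We place the $(n-1)$-skeleton of $X$ in an explicit real algebraic set
$J\subset\C^n$. It is the zero set of a function $\varphi\ge0$ which is
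strictly plurisubharmonic off $J$. The vanishing of $H^n(X;\Z)$ allows us to
change $\varphi$ away from $J$ so that each $n$-simplex of $X$ corresponds to
a critical point of index $n$. The stable discs of these points meet a low
level set of $\varphi$ in a loose Legendrian link.

The gradient flow would attach these discs to $J$ by uncontrolled maps, and
would reproduce only a homotopy type. Instead, we move the link by a
Legendrian isotopy while it descends through the remaining levels. Looseness
lets us steer it with an error tending to zero, so the limit is the required
attaching map. The resulting cells need not be Lagrangian. We show by the
local maximum principle that Legendrian level sets are enough for polynomial
convexity.

\subsection{Related results}
The closest earlier result is due to Cieliebak and Eliashberg \cite{CE2}. For
$n\ge3$, a compact smooth domain $W\subset\C^n$ is isotopic to a polynomially
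convex domain if and only if it has a handle decomposition with indices $\le n$
and $H_n(W;G)=0$ for all abelian groups $G$. This describes the possible
homotopy types, but does not prescribe the homeomorphism type of a spine. We
use their theory \cite{CE1}, a theorem of Lazarev \cite{La}, and Murphy's
$h$-principle \cite{Mu}.

If $X$ collapses to a polyhedron of smaller dimension, Theorem \ref{emb} is
elementary, since $X$ then embeds in a product of $n$ planar trees. Melikhov
and Zaj\k{a}c \cite{MZ} showed that these are the only $n$-polyhedra with a
PL embedding in such a product.

The idea of allowing wild embeddings in order to gain complex convexity
appears in Gompf's work on Stein neighbourhoods of $2$-complexes \cite{Go}.
Our use of the local maximum principle is in the spirit of Rosay \cite{Ro}.
The set $J$ is the join used by Pham \cite{Ph} to describe Fermat
hypersurfaces. For isotopies of loose Legendrians with $C^0$ control, compare
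Nakamura \cite{Na}. We prove the version that we need.

\subsection{Notation}
The polynomial hull of a compact set $K\subset\C^n$ is denoted by
$\widehat K$, and the closure of the polynomials in $C(K)$ by $P(K)$. The
equality $P(K)=C(K)$ implies $\widehat K=K$, and it passes to closed subsets
of $K$. Hence $\gamma(X)\le k$ if and only if $X$ is homeomorphic to a set
$K\subset\C^k$ with $P(K)=C(K)$.

We abbreviate ``plurisubharmonic'' to psh. The Levi form of $\varphi$ is
$L_\varphi$, and $d^c\varphi(v):=d\varphi(iv)$. A regular level set of a
strictly psh function carries the contact structure $\ker d^c\varphi$.
Gradients of such functions are taken in the metric $L_\varphi$. The gradient
lines define contactomorphisms between nearby regular levels. Stable manifolds
are totally real, and $d^c\varphi$ vanishes on them, see
\cite[Chapters 2 and 11]{CE1}. Homology and cohomology have integer
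coefficients.

\section{Polynomial hulls}

\subsection{The classical bounds}
We recall the proofs, which are short.

\begin{lem}\label{lower}
Let $X$ be a compact polyhedron with $\gamma(X)\le k$, where $k\ge1$. Then
$H^q(X)=0$ for $q\ge k$, and $\dim X\le k$. Moreover, $X$ is a homotopy
retract of a subcomplex of a contractible complex of dimension at most $k$.
\end{lem}

\begin{proof}
Realise $X$ in $\C^k$ with $P(X)=C(X)$, and choose a neighbourhood $V$ which
retracts onto $X$. Since $X$ is polynomially convex, there is a strictly psh
Morse exhaustion of $\C^k$ with a regular sublevel set $W$ such that
$X\subset W\subset V$. All its indices are at most $k$. So $(\C^k,W)$ is
homotopy equivalent to a CW pair of dimension at most $k$. This proves the
last assertion. It also gives $H^q(W)=H^{q+1}(\C^k,W)=0$ for $q\ge k$, and
hence $H^q(X)=0$. The same applies to all subpolyhedra of $X$. Therefore $X$
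does not contain the boundary of a $(k+1)$-simplex.
\end{proof}

For $m\ge1$ put
\[
J=J_{n,m}:=\Bigl\{z\in\C^n:\ z_1^m,\dots,z_n^m\in\R,\quad
\textstyle\sum_j z_j^{2m}=1\Bigr\}.
\]
This is the join of $n$ copies of the set of $2m$-th roots of unity, with join
coordinates $|z_j|^{2m}$. It is an $(n-2)$-connected complex of dimension
$n-1$.

\begin{lem}\label{join}
We have $P(J)=C(J)$. The barycentric subdivision of any finite complex of
dimension $\le n-1$ is isomorphic to a subcomplex of $J_{n,m}$ for large $m$.
\end{lem}

\begin{proof}
The polynomials $z_j^m$ are real on $J$, and their common level sets are
finite. The first assertion follows from Bishop's antisymmetric decomposition
theorem. For the second, send the barycentres of the $(j-1)$-simplices to
distinct points of the $j$-th factor of the join.
\end{proof}

Applying this with $n+1$ in place of $n$ gives the bound
$\gamma(X)\le\dim X+1$ of \cite{VZ}.

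\subsection{A defining function for the join}
Let $B:=\{|z|^2\le n+2\}$ and fix $0<\varepsilon<1/(2n+4)$. Define real
polynomials
\[
\rho_0:=\sum_j(\im z_j^m)^2+\Bigl|\sum_jz_j^{2m}-1\Bigr|^2,
\qquad \rho:=(1+\varepsilon|z|^2)\rho_0 .
\]
Both are proper and non-negative, with zero set $J$.

\begin{lem}\label{rho}
There is a smooth function $\varphi_0\ge\rho$ on $B$ which equals $\rho$ near
$J$, is strictly psh on $B\setminus J$, and has $\dd B$ as its maximal level
set, this level being regular.
\end{lem}

\begin{proof}
If $f$ is holomorphic, then both $\sigma=(\im f)^2$ and $\sigma=|f|^2$ satisfy
$|\dd\sigma(v)|^2\le2\sigma L_\sigma(v)$. By the Cauchy--Schwarz inequality,
so does $\rho_0$. Consequently,
\begin{align*}
L_\rho(v)&\ge L_{\rho_0}(v)-2\varepsilon|z||v|\sqrt{2\rho_0L_{\rho_0}(v)}
+\varepsilon\rho_0|v|^2\\
&\ge\varepsilon\rho_0\,(1-2\varepsilon|z|^2)\,|v|^2 .
\end{align*}
Thus $\rho$ is strictly psh on $B\setminus J$. Since $|z|^2\le n$ on $J$, we
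can take for $\varphi_0$ a regularised maximum of $\rho$ and $M(|z|^2-n-1)$
with $M$ large.
\end{proof}

\subsection{Manifolds with Legendrian level sets}
We use Rossi's local maximum principle \cite{Rs} in the following form.
\begin{enumerate}
\item[(R)] \emph{Let $q\in\widehat K\setminus K$ and let $\psi$ be smooth and
strictly psh near $q$. Then $\psi|_{\widehat K}$ has no local maximum at $q$.}
\end{enumerate}
Indeed, otherwise the Levi polynomial $Q$ of $\psi$ at $q$ would satisfy
$Q(q)=0$ and $\re Q<0$ at all other nearby points of $\widehat K$. Rossi's
theorem excludes such a local peak point outside $K$.

\begin{prop}\label{convex}
Let $\Omega\subset\C^n$ be open and convex. Let $\varphi:\Omega\to[0,\infty)$
be continuous with compact zero set $Z$, and smooth and strictly psh off $Z$.
Let $E\subset\Omega\setminus Z$ be a real analytic totally real submanifold of
dimension $n$ such that $K:=Z\cup E$ is compact. Suppose that $u:=\varphi|_E$
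is real analytic and that
\begin{equation}\label{leg}
d^c\varphi|_{TE}=h\,du
\end{equation}
for a smooth function $h$ on $E$. Then $K$ is polynomially convex.
\end{prop}

\begin{proof}
Suppose that the closure $H$ of $\widehat K\setminus K$ is non-empty. It is a
compact subset of $\Omega$. Let $\varphi|_H$ attain its maximum $c$ at $p$.
Then $c>0$. By (R), the point $p$ lies in $K$, and hence in the compact set
$E_c:=u^{-1}(c)$.

\smallskip\noindent\emph{Step 1.}
Extend $u$ to a holomorphic function $w$ near $E$, and extend $h$ smoothly.
For $v\in TE$ we have $dw(iv)=i\,du(v)$. So by \eqref{leg} the function
\[
\psi:=\varphi-\re w-h\im w+M(\im w)^2
\]
vanishes along $E$ together with its differential. At points of $E_c$,
\[
L_\psi(v)\ge L_\varphi(v)-\mathrm{const}\cdot|v|\,|dw(v)|+\tfrac M2|dw(v)|^2,
\]
with a constant independent of $M$. Fix $M$ so large that $L_\psi$ is positive
definite there. The real Hessian of $\psi$ is then positive definite on $iTE$.

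Put $D:=\dist(\cdot,E)^2$. Choose a compact neighbourhood
$N\subset\Omega\setminus Z$ of $E_c$ on which $D$ is smooth and strictly psh
and $\psi\ge\kappa D$, with $\kappa>0$. Since $\varphi\le c$ on $H$, there is
a constant $M'$ such that
\begin{equation}\label{wedge}
\kappa D\le c-\re w+M'|\im w|\qquad\text{on } H\cap N .
\end{equation}
In particular, a point of $H\cap N$ at which $w=c$ lies in $E_c$. Hence, for
small $r>0$, the compact set
\[
H_r:=H\cap N\cap\{|w-c|\le r\}
\]
is contained in $\Int N$.

\smallskip\noindent\emph{Step 2.}
We claim that $w$ is real on $H_r\cap\{|w-c|<r\}$. Let $\Delta$ be one of the
two open half-discs which make up $\{|\zeta-c|<r\}\setminus\R$. By
\eqref{wedge}, $w(H_r)$ does not contain $\Delta$. If it meets $\Delta$, it
has a boundary point in $\Delta$. Choose $\zeta\notin w(H_r)$ close to this
boundary point. Then all the points of $w(H_r)$ nearest to $\zeta$ lie in
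$\Delta$.

For small $\delta>0$, the strictly psh function $-\log|w-\zeta|+\delta|z|^2$
therefore attains its maximum on $H_r$ at a point $q$ with $w(q)\in\Delta$.
Since $w$ is real on $K\cap N$, we have $q\notin K$. Also, $H_r$ contains a
neighbourhood of $q$ in $\widehat K$. This contradicts (R).

\smallskip\noindent\emph{Step 3.}
After decreasing $r$, we may assume that $w$ is real on $H_r$. Choose
$q\in\widehat K\setminus K$ so close to $p$ that $q\in H_{r/2}$. The function
\[
D-A\re\bigl((w-w(q))^2\bigr)
\]
is strictly psh on $N$ and positive at $q$. For large $A$ it is negative on
$H_r\cap\{|w-c|=r\}$, and it is non-positive on $H_r\cap K$. So its maximum on
$H_r$ is a local maximum on $\widehat K$ at a point outside $K$. This again
contradicts (R).
\end{proof}

To pass from convexity to approximation we quote a theorem of O'Farrell,
Preskenis and Walsh \cite{OPW}, see also \cite[\S6.3]{St}. Together with the
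Oka--Weil theorem it gives:
\begin{enumerate}
\item[(A)] \emph{Let $K$ be polynomially convex and let $Z\subset K$ be
compact. If $K\setminus Z$ is a totally real submanifold and $P(Z)=C(Z)$, then
$P(K)=C(K)$.}
\end{enumerate}

\section{Loose Legendrian links}

In this section contact manifolds have dimension $2n-1\ge5$.

\subsection{The $h$-principle}
For formal Legendrian embeddings and loose charts we refer to \cite{Mu} and
\cite[Chapter 7]{CE1}. A Legendrian embedding is \emph{loose} if its
components have pairwise disjoint loose charts, each missing the other
components. We need three facts from these sources. Non-compact Legendrians
are assumed to be properly embedded.

\begin{enumerate}
\item[(L1)] In any Darboux chart centred on a Legendrian, there is a compactly
supported modification which creates a loose chart and preserves the compactly
supported formal isotopy class in the chart. This is stabilisation along a
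domain of Euler characteristic zero. We fix one model for it and call it a
\emph{stabilisation}.
\item[(L2)] A formal Legendrian embedding which is genuine outside a compact
set is formally isotopic to a Legendrian embedding. The formal isotopy can be
taken compactly supported, with arbitrarily $C^0$-small underlying smooth
isotopy.
\item[(L3)] Two loose Legendrian embeddings joined by a compactly supported
formal Legendrian isotopy are joined by a compactly supported Legendrian
isotopy.
\end{enumerate}
Note that moving the Darboux chart in (L1) along the Legendrian produces a
Legendrian isotopy of the stabilised embedding.

\subsection{Approximation of smooth isotopies}
Let $Y$ be a closed contact manifold with a Riemannian metric, and let
$\Sigma$ be a closed $(n-1)$-manifold. Distances between maps $\Sigma\to Y$
are uniform distances. Call a Legendrian embedding \emph{$\eta$-loose} if it
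is loose with charts of diameter less than $\eta$. Call two embeddings
\emph{$\delta$-isotopic} if they are joined by a smooth isotopy all of whose
tracks have diameter less than $\delta$.

\begin{lem}\label{onestep}
Let $\lambda:\Sigma\to Y$ be $\eta$-loose. Let $\chi$ be the end of a smooth
isotopy of $Y$ with compact support in an open coordinate ball of diameter
less than $\eta$. Then for every $\delta>0$ there is a Legendrian isotopy,
staying within $2\eta$ of $\lambda$, from $\lambda$ to a $\delta$-loose
embedding which is $\delta$-isotopic to $\chi\circ\lambda$.
\end{lem}

\begin{proof}
Shrink the ball slightly to a ball $G$ which still contains the support and
whose boundary is transverse to $\lambda$. Then $\lambda^{-1}(G)$ has finitely
many components. Mark a point in each of them, and a point in each component
of $\Sigma$ whose image misses $G$.

Apply (L3) inside the given loose charts, slightly enlarged. It yields an
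isotopy which moves points by less than $\eta$ and ends at $\lambda$ with any
prescribed number of arbitrarily small stabilisations added in these charts.
Slide the new stabilisations one at a time to the marked points. Since
$\dim\Sigma\ge2$, each can avoid the others. During the sliding the embedding
stays arbitrarily close to $\lambda$. The resulting embedding $\lambda'$ is
loose in $G$, and is joined to $\lambda$ by an arbitrarily small smooth
isotopy.

By homotopy lifting, the isotopy from $\lambda'$ to $\chi\circ\lambda'$
underlies a formal Legendrian isotopy with compact support in $G$. Apply (L2)
in $G$ to its end, and then add a small stabilisation on each component of
$\lambda^{-1}(G)$. If all the modifications are small enough, the result
$\lambda''$ is $\delta$-loose and $\delta$-isotopic to $\chi\circ\lambda$. By
(L3) in $G$, it is joined to $\lambda'$ by a Legendrian isotopy supported in
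$G$. This isotopy moves points by less than $\eta$.
\end{proof}

\begin{lem}\label{finite}
Let $f_\tau:\Sigma\to Y$, $0\le\tau\le1$, be a smooth isotopy with $f_0$
Legendrian and $\eta$-loose. For every $\delta>0$ there is a Legendrian
isotopy $\lambda_\tau$ such that $\lambda_0=f_0$,
$\dist(\lambda_\tau,f_\tau)<4\eta$, and $\lambda_1$ is $\delta$-loose and
$\delta$-isotopic to $f_1$.
\end{lem}

\begin{proof}
Extend $f_\tau$ to an isotopy of $Y$. Cut it into $C^1$-small steps, and
factor each step by a partition of unity. We obtain diffeomorphisms
$\chi_1,\dots,\chi_l$ as in Lemma \ref{onestep} and times
$0=\tau_0<\dots<\tau_l=1$ such that the embeddings
$f^{(j)}:=\chi_j\circ\dots\circ\chi_1\circ f_0$ satisfy
\[
f^{(l)}=f_1,\qquad \dist(f^{(j)},f_\tau)<\eta
\quad\text{for }\tau_j\le\tau\le\tau_{j+1}.
\]
Apply Lemma \ref{onestep} successively to $\chi_1,\dots,\chi_l$, with accuracy
$\delta'<\min(\delta,\eta)$. The $\chi_j$ are finitely many fixed Lipschitz
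maps. So for small $\delta'$, the Legendrian obtained after $j$ steps is
$\min(\delta,\eta)$-isotopic to $f^{(j)}$, for every $j$. Run the next step
during $[\tau_j,\tau_{j+1}]$. Its distance from $f_\tau$ is less than
$2\eta+\eta+\eta$.
\end{proof}

\begin{prop}\label{infinite}
Let $f_\tau:\Sigma\to Y$, $\tau\ge0$, be a smooth isotopy with $f_0$ a loose
Legendrian embedding. Let $\epsilon$ be a positive continuous function on
$[1,\infty)$. Then there is a Legendrian isotopy $\lambda_\tau$, $\tau\ge0$,
which equals $f_0$ for $\tau$ near $0$ and satisfies
$\dist(\lambda_\tau,f_\tau)<\epsilon(\tau)$ for all $\tau\ge1$.
\end{prop}

\begin{proof}
Choose $\eta_0$ so that $f_0$ is $\eta_0$-loose. For $k\ge1$ choose $\eta_k>0$
with $6\eta_k<\epsilon$ on $[k,k+1]$. Suppose that $\lambda_\tau$ is defined
for $\tau\le k$, and that $\lambda_k$ is $\eta_k$-loose and $\eta_k$-isotopic
to $f_k$. Run the small isotopy from $\lambda_k$ to $f_k$ in a very short time,
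and then follow $f_\tau$. This gives a smooth isotopy on $[k,k+1]$ from
$\lambda_k$ to $f_{k+1}$ which stays within $2\eta_k$ of $f_\tau$. Apply Lemma
\ref{finite} to it with $\delta=\eta_{k+1}$, and continue by induction. All
the pieces may be taken stationary near their ends, so they fit together
smoothly.
\end{proof}

\subsection{Stable discs with loose boundary}
We quote three results on Weinstein cobordisms of dimension $2n\ge6$. All
homotopies are fixed near the negative boundary. A Weinstein cobordism is
\emph{flexible} if regular levels cut it into elementary cobordisms, in each
of which the attaching spheres of index $n$ form a loose link.

\begin{enumerate}
\item[(W1)] (Lazarev \cite[Theorem 1.5 and \S3]{La}.) Every Weinstein
cobordism is homotopic to a flexible cobordism followed by a smoothly trivial
Weinstein cobordism.
\item[(W2)] (\cite[Chapter 14]{CE1}.) Let $\psi$ be a Morse function with
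indices $\le n$ on a flexible Weinstein cobordism. Then the structure is
homotopic to a flexible one with Lyapunov function $\psi$. Near the positive
boundary the homotopy is a rescaling.
\item[(W3)] (\cite[Theorem 15.1]{CE1}.) Suppose that the Weinstein structure
of a Stein cobordism $C$ is homotopic to a structure $\mathfrak W$ with
Lyapunov function $\psi$. Then there are a diffeomorphism $\Phi$ of $C$, fixed
near $\dd C$, and an increasing function $\alpha$ such that
$\alpha\circ\psi\circ\Phi^{-1}$ is strictly psh for the \emph{given} complex
structure. Up to this reparametrisation, its Weinstein structure is homotopic
to $\Phi_*\mathfrak W$ with the Lyapunov function held fixed.
\end{enumerate}

\noindent{\bf Remark.} Lazarev words Theorem 1.5 for domains. His homotopy
creates a cancelling pair of handles and slides the handles of index $n$. It
takes place above the subcritical handles, and so gives (W1) as stated. We use
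it only when the cobordism and its boundary components are simply connected.

\begin{cor}\label{stein}
Let $(C,\varphi_0)$ be a Stein cobordism of complex dimension $n\ge3$. Suppose
that a link $S\subset\dd_-C$ is the attaching link of the first $r$ handles in
a smooth handle decomposition of $C$ in which all handles have index $n$. Then
there is a strictly psh function $\varphi$ on $C$, equal to $\varphi_0$ near
its minimal level $\dd_-C$, with the following property. There are $r$
non-degenerate critical points whose stable manifolds are disjoint $n$-discs,
and the boundaries of these discs form a loose Legendrian link in $\dd_-C$
smoothly isotopic to $S$.
\end{cor}

\begin{proof}
Apply (W1). The flexible part is diffeomorphic to $C$ relative to $\dd_-C$.
Choose a Morse function $\psi$ on it which realises the given decomposition,
with the first $r$ critical points on one level and the others higher. Apply
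(W2), and extend the homotopy over the trivial part by rescaling.

The attaching spheres of the $r$ lowest critical points form a loose link, by
flexibility. Since these points lie on the lowest critical level, a homotopy
of gradient-like fields for $\psi$ changes the link by an isotopy. Hence it is
smoothly isotopic to $S$. For the same reason, a Weinstein homotopy with fixed
function changes it by a Legendrian isotopy. Now apply (W3), and reparametrise
the resulting function so that it equals $\varphi_0$ near $\dd_-C$.
\end{proof}

\section{Proof of the main result}

Let $X$ be as in Theorem \ref{emb}, with $n$-simplices $s_1,\dots,s_r$. By
Lemma \ref{join} we may regard the $(n-1)$-skeleton $X'$ as a subcomplex of
$J$. Put
\[
X^+:=X\cup_{X'}J,\qquad O:=X^+\setminus J=\textstyle\bigsqcup_k\Int s_k .
\]
It suffices to find a set $K\subset\C^n$ homeomorphic to $X^+$ with
$P(K)=C(K)$.

The hypothesis $H^n(X)=0$ says that evaluation on the cycles $\dd s_k$ maps
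$H^{n-1}(X')$ onto $\Z^r$. The restriction $H^{n-1}(J)\to H^{n-1}(X')$ is onto
because $\dim J=n-1$. Therefore
\begin{equation}\label{basis}
[\dd s_1],\dots,[\dd s_r]\ \text{ are part of a basis of } H_{n-1}(J).
\end{equation}

\subsection{Smooth collars}

\begin{lem}\label{collar}
There are $t_0>0$ and a continuous map $g:X^+\to\C^n$ which is the identity on
$J$ and maps $O$ smoothly into $\C^n\setminus J$, such that $v:=\rho\circ g$
has the following properties:
\begin{enumerate}
\item[(i)] neither $\rho$ nor $v|_O$ has a critical value in $(0,t_0]$;
\item[(ii)] $g$ is a smooth embedding on $\{0<v\le t_0\}$;
\item[(iii)] $s_k\cap\{v\ge t\}$ is diffeomorphic to a closed $n$-disc for
all $k$ and $0<t\le t_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $b$ be the product of the barycentric coordinates on each $s_k$. Extend
the semialgebraic map $\dd s_k\to J$ over $s_k$ by coning. By Efroymson's
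theorem \cite[\S8.8]{BCR}, this extension can be approximated on $\Int s_k$,
with error less than $b$, by a smooth semialgebraic map $G_k$. Put
$g:=G_k+b\,a_k$, where the $a_k:s_k\to\C^n$ are generic real affine maps.

By parametric transversality, $g|_O$ is an immersion, its double points are
transverse, and it misses the $(n-1)$-dimensional set $J$. The set of double
point pairs is semialgebraic of dimension zero, hence finite. Smooth
semialgebraic functions have finitely many critical values. This gives (i) and
(ii) for small $t_0$.

For (iii) we use Durfee's argument \cite{Du}. Near $\dd s_k$ the differentials
$dv$ and $db$ are non-zero. They are also nowhere opposite there. Otherwise
the curve selection lemma would give a semialgebraic arc, tending to
$\dd s_k$, along which they are opposite. But both functions are positive and
tend to zero along such an arc, so both eventually decrease strictly.

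Thus near $\dd s_k$ the sum of the unit Euclidean gradients increases both $v$
and $b$. For $0<t\ll\delta\ll1$, its flow shows that $s_k\cap\{v\ge t\}$ is
obtained from $s_k\cap\{b\ge\delta\}$ by adding a collar. The latter set is a
smooth convex body. Together with (i), this proves (iii).
\end{proof}

Decrease $t_0$ so that $\varphi_0=\rho$ near $U:=\{\rho\le t_0\}\subset\Int B$.
Put
\[
Y:=\dd U,\qquad C:=B\setminus\Int U,\qquad \Sigma:=v^{-1}(t_0),\qquad
S:=g(\Sigma)\subset Y.
\]
Then $S$ is a link of $r$ spheres of dimension $n-1$. After a small
perturbation of $\varphi_0$ in $\Int C$ making it Morse, $(C,\varphi_0)$ is a
Stein cobordism from $Y$ to $\dd B$.

\subsection{The handle decomposition}

\begin{lem}\label{handles}
The cobordism $C$ has a handle decomposition in which all handles have index
$n$ and the first $r$ are attached along $S$.
\end{lem}

\begin{proof}
The algebraic neighbourhood $U$ deformation retracts to $J$, see \cite{Du}.
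Also $Y\simeq U\setminus J$ and $C\simeq B\setminus J$. Since $J$ is simply
connected and has codimension $n+1$, general position shows that $Y$ is simply
connected and that $C$ is $(n-1)$-connected. By excision, $H_*(C,Y)$ is
concentrated in degree $n$, where it equals $H_{n-1}(J)$.

Span the components of $S$ by generic immersed discs $D_1,\dots,D_r$ in $C$.
Their classes correspond to the $[\dd s_k]$. By \eqref{basis} and the duality
\[
H_n(C)\cong H_n(C,\dd B)\cong H^n(C,Y),
\]
there are classes $e_j\in H_n(C)$ with $e_j\cdot D_k=\delta_{jk}$. They are
spherical by the Hurewicz theorem. Moreover $e_j\cdot e_k=0$, because
$C\subset\C^n$. By adding a suitable multiple of $e_j$ to $D_k$ for each
$j<k$, we arrange that $D_j\cdot D_k=0$ whenever $j\ne k$. By adding local
kinks we make the self-intersection numbers zero as well. Since $n\ge3$, the
Whitney trick now makes the discs embedded and disjoint, with their boundaries
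fixed.

Take their tubular neighbourhoods as the first $r$ handles. The remaining
cobordism and its two ends are simply connected. By \eqref{basis}, its
relative homology is free and concentrated in degree $n$. Smale's handle
cancellation \cite{Sm} gives it a decomposition with handles of index $n$
only.
\end{proof}

\subsection{Proof of Theorem \ref{emb}}
Apply Corollary \ref{stein}, and extend the resulting function by $\rho$ over
$U$. We obtain a function $\varphi\ge0$ on $B$ with zero set $J$, strictly psh
off $J$. We also obtain $r$ stable discs in $C$, whose boundary
$\Lambda\subset Y$ is a loose Legendrian link smoothly isotopic to $S$.

\smallskip\noindent\emph{Step 1: construction of the cells.}
Use the gradient lines of $\varphi$ to identify $U\setminus J$ with
$Y\times[0,\infty)$, so that $\varphi=t_0e^{-\tau}$ on $Y\times\{\tau\}$. This
identifies the contact structures on all these levels. In the same way,
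identify $\{0<v\le t_0\}\subset O$ with $\Sigma\times[0,\infty)$, so that
$v=t_0e^{-\tau}$. Then
\[
g(x,\tau)=(g_\tau(x),\tau)
\]
for a smooth isotopy $g_\tau:\Sigma\to Y$ with $g_0(\Sigma)=S$. Choose a
smooth isotopy $f_\tau$ with $f_0(\Sigma)=\Lambda$ and $f_\tau=g_\tau$ for
$\tau\ge1$.

By Proposition \ref{infinite} with $\epsilon$ small enough, there is a
Legendrian isotopy $\lambda_\tau$ starting at $f_0$ such that the map
$F(x,\tau):=(\lambda_\tau(x),\tau)$ satisfies, in the Euclidean norm,
\begin{equation}\label{close}
|F(x,\tau)-g(x,\tau)|<e^{-\tau}\qquad(\tau\ge1).
\end{equation}
By Lemma \ref{collar}(iii) and coning, $F$ extends over the discs
$s_k\cap\{v\ge t_0\}$ by homeomorphisms onto the stable discs. Let $F$ be the
identity on $J$. The map $F:X^+\to\Int B$ is injective. It is continuous at
the points of $J$ by \eqref{close}. Hence it is a topological embedding.

Since $\lambda_\tau$ is stationary near $\tau=0$, the set $E:=F(O)$ is a
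smooth submanifold. On the stable discs it is totally real and
$d^c\varphi|_{TE}=0$. Elsewhere it is transverse to the levels of $\varphi$
and meets them in Legendrian submanifolds. So there too it is totally real,
and $d^c\varphi|_{TE}$ vanishes on the kernel of $d\varphi|_{TE}$. Thus
\eqref{leg} holds on all of $E$, with a smooth function $h$.

\smallskip\noindent\emph{Step 2: making the cells real analytic.}
On the $k$-th component of $E$, the function $\varphi$ is a proper map onto an
interval $(0,c_k]$. Its only critical point is a non-degenerate maximum. By
the Morse lemma and a gradient flow, $E$ has a smooth parametrisation
\[
\iota:\textstyle\bigsqcup_k\{x\in\R^n:|x|^2<c_k\}\longrightarrow
\Int B\setminus J,\qquad u:=\varphi\circ\iota=c_k-|x|^2 .
\]
By Whitney's approximation theorem, there are real analytic maps $\iota'$
arbitrarily close to $\iota$ in the strong $C^\infty$ topology. We may assume
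that $\iota'$ is a proper totally real embedding in $\Int B\setminus J$ and
that $|\iota'-\iota|<u$. Let $E'$ be its image. Then $K:=J\cup E'$ is still
homeomorphic to $X^+$.

Since $T\C^n=TE'\oplus iTE'$ along $E'$, the conditions
\[
\varphi'\circ\iota'=u,\qquad (\iota')^*d^c\varphi'=(h\circ\iota)\,du
\]
prescribe exactly the $1$-jet of a function $\varphi'$ along $E'$. As
$\iota'\to\iota$, the difference between this jet and the jet of $\varphi$
tends to zero in the strong $C^\infty$ topology. Extend the difference
affinely in the normal directions, cut it off in a fixed tubular neighbourhood
of $E$, and add it to $\varphi$. If $\iota'$ is close enough to $\iota$, the
resulting function $\varphi'$ is strictly psh on $\Int B\setminus J$ and
satisfies $\varphi/2<\varphi'<2\varphi$ there. It extends continuously by zero
over $J$.

\smallskip\noindent\emph{Step 3: conclusion.}
Proposition \ref{convex} applies to $\Omega=\Int B$, $Z=J$, the function
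$\varphi'$ and the manifold $E'$. Hence $K$ is polynomially convex. By Lemma
\ref{join} and (A), we have $P(K)=C(K)$. The same then holds for the copy of
$X$ in $K$. \qed

\subsection{Proof of the Main theorem}
Lemmas \ref{lower} and \ref{join} give $n\le\gamma(X)\le n+1$, with
$\gamma(X)=n+1$ if $H^n(X)\ne0$. If $H^n(X)=0$, the $n$ components of the
embedding in Theorem \ref{emb} generate $C(X)$. \qed

\end{document}
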